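# Exact Crossing Exponents and Full Eigenstate Thermalization at All Orders in the Integrable Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full eigenstate thermalization hypothesis (ETH) requires crossing diagrams of matrix elements to be exponentially small and non-crossing diagrams to factorize. In integrable spin chains these conditions have been tested numerically at fourth order. We decide them analytically for the open transverse-field Ising chain. For a spin at the centre of the chain we obtain the exact decay rate of the fourth-order crossing diagram at every field and nonzero temperature. At infinite temperature the decay is $D^{-a_*+o(1)}$, where $D$ is the Hilbert space dimension and $a_*=1/\ln2-1\approx0.4427$ for every field. We prove that the ETH free cumulants of local operators equal the thermal free cumulants at all orders, up to $O(1/L)$ in a chain of length $L$. Exponential suppression nevertheless fails. It fails at fourth order for every nontrivial parity-even local operator, and for the order parameter it fails first at eighth order.

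## I. Introduction

Thermalization in an isolated quantum system is commonly explained through the matrix elements of local operators between energy eigenstates, as described by the ETH [1]. Multi-time functions, such as the out-of-time-ordered correlator (OTOC), also depend on correlations among these elements. The full ETH [2,3] describes such correlations in terms of free cumulants, and it has been confirmed numerically in chaotic lattice systems [4].

Pathak [5] tested the full ETH in integrable chains by exact diagonalization. In the Ising chain, with $L\le16$, the OTOC was reproduced by the second and fourth ETH free cumulants. The crossing diagram decayed roughly as $D^{-0.5}$ for $\sigma^z$ and $D^{-0.3}$ for $\sigma^x$, compared with $D^{-1}$ in the chaotic case. That work left open whether these scalings are asymptotic, and whether the cumulant relations survive beyond fourth order. Later numerical studies have treated finite-size corrections in chaotic chains [6] and in all-to-all Majorana models [7]. Work on individual matrix elements in integrable models [8] mainly concerns their typical size, which does not determine the crossing diagram. Here we ask: *Which full ETH conditions hold in an integrable chain as $L\to\infty$, and at what rate?* We answer this for the Ising chain of Ref. [5], with proofs.

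Two known lattice Coulomb gas sums enter the calculation. They go back to Gaudin and Forrester [9], and we use them in the forms given by Stéphan [10] and by Khasseh and Rajabpour [11] for entropies of critical ground states. The new step is to reduce the crossing diagram to these sums, including away from criticality and at finite temperature. Our treatment of higher orders uses the organization by cactus graphs from traffic probability [12], a norm bound of Mingo and Speicher [13], and a weak ETH estimate in the spirit of Ref. [14].

## II. Full ETH

Let $|i\rangle$ be the eigenstates of $H$, with energies $E_i$ and Gibbs weights $p_i=e^{-\beta E_i}/Z$. Write $\omega_{ij}=E_i-E_j$, $A(t)=e^{\mathrm iHt}Ae^{-\mathrm iHt}$ and $\langle A\rangle=\sum_ip_iA_{ii}$. The thermal free cumulants are defined by
$$\langle A_1\cdots A_q\rangle=\sum_{\tau\in NC(q)}\kappa_\tau ,\tag{1}$$
where $NC(q)$ is the set of non-crossing partitions and $\kappa_\tau$ is the product of the cumulants of the blocks of $\tau$ [15].

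Each partition $\pi$ of $\{1,\dots,q\}$ defines a diagram
$$\mathrm{dia}_\pi=\sum_{i_r=i_s\iff r\sim_\pi s}p_{i_1}(A_1)_{i_1i_2}(A_2)_{i_2i_3}\cdots(A_q)_{i_qi_1}.\tag{2}$$
The diagram with all indices distinct is the ETH free cumulant $k_q^{\rm ETH}$. The full ETH makes two predictions [3,4]:

(i) If $\pi$ is crossing, then $\mathrm{dia}_\pi=O(D^{-a})$ for some $a>0$.

(ii) If $\pi$ is non-crossing, then $\mathrm{dia}_\pi\simeq\kappa_{K(\pi)}$, where $K(\pi)$ is the Kreweras complement [15]. In particular $k_q^{\rm ETH}\simeq\kappa_q$.

At fourth order, the quantities studied in Ref. [5] for a Hermitian operator $A$ are
$$\mathrm{cross}(t)=\sum_{i\ne j}p_i\,e^{\mathrm i\omega_{ij}t}|A_{ij}|^4,\qquad |\mathrm{cross}(t)|\le \mathrm{cross}(0),\tag{3}$$
and, at $\beta=0$,
$$\mathrm{cac}(t_1,t_2)=\frac1D\sum_{i,j,m\ \rm distinct}e^{\mathrm i\omega_{ij}t_1+\mathrm i\omega_{jm}t_2}|A_{ij}|^2|A_{jm}|^2,\qquad \langle r\rangle=\frac{\mathrm{cac}(0,0)}{[k_2^{\rm ETH}(0)]^2}.\tag{4}$$

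## III. Model

We consider the open chain
$$H=J\sum_{l=1}^{L-1}\sigma^z_l\sigma^z_{l+1}-h\sum_{l=1}^L\sigma^x_l,\qquad J,h>0,\tag{5}$$
with $D=2^L$. Reference [5] takes $J=h=1$. The order parameter is
$$O=\sigma^z_x,\qquad x/L\to\xi\in(0,1).$$
A *local operator* is a fixed operator on a fixed number of sites around $x$. It is *even* or *odd* according to whether it commutes or anticommutes with the parity $P=\prod_l\sigma^x_l$.

The chain is solved by the Majorana operators $\gamma_{2l-1}=(\prod_{l'<l}\sigma^x_{l'})\sigma^z_l$ and $\gamma_{2l}=(\prod_{l'<l}\sigma^x_{l'})\sigma^y_l$ [16]. In these variables
$$H=-\mathrm i\sum_{l,l'}\gamma_{2l-1}\Lambda_{ll'}\gamma_{2l'},\qquad O\propto\gamma_1\gamma_2\cdots\gamma_{2x-1},$$
where the nonzero entries of $\Lambda$ are $\Lambda_{ll}=h$ and $\Lambda_{l+1,l}=J$. Let $\Lambda v_n=\lambda_nu_n$ be the singular value decomposition, and set
$$\eta_{2n-1}=\sum_lu_n(l)\gamma_{2l-1},\qquad \eta_{2n}=\sum_lv_n(l)\gamma_{2l},\qquad s_n=\mathrm i\eta_{2n-1}\eta_{2n}.$$
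Then $H=-\sum_n\lambda_ns_n$, and the dispersion is $\lambda(k)=\sqrt{J^2+h^2+2Jh\cos k}$.

We use the Fock eigenbasis, labelled by $s_n=\pm1$. This is the only eigenbasis whenever the many-body spectrum is simple. The $s_n$ are independent under the weights $p_i$. Below, $C$ denotes a constant independent of $L$.

## IV. Results

We begin with the fourth-order crossing diagram.

**Theorem 1.** *For each $\xi\in(0,1)$ there is a continuous function $f_\xi$ with the following property. For all $J,h>0$, all real $\beta$, and every nonzero Hermitian odd local operator,*
$$\lim_{L\to\infty}-\frac1L\ln\mathrm{cross}(0)=\int_0^\pi\frac{dk}{\pi}\,f_\xi\big(\beta\lambda(k)\big).\tag{6}$$
*It satisfies*
$$f_\xi(\mu)\ge\frac{\sin^2\pi\xi}{2\pi^2\cosh^2\mu}>0,\tag{7}$$
*and at the centre of the chain*
$$f_{1/2}(\mu)=-\frac12\int_0^1\ln\Big(1-\frac{u^2}{\cosh^2\mu}\Big)du.\tag{8}$$

The proof is in Appendix B. Since $f_{1/2}(0)=1-\ln2$, the operator $\sigma^z_{L/2}$ at infinite temperature obeys
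$$\mathrm{cross}(0)=D^{-a_*+o(1)},\qquad a_*=\frac1{\ln2}-1=0.44269\ldots\tag{9}$$
The exponential decay seen in Ref. [5] is therefore asymptotic, but the exponent is $a_*$ rather than $1/2$. It is the same in the ordered phase, in the disordered phase and at the critical point.

At the couplings of Ref. [5] there is also a finite-size formula, derived in Appendix C.

**Theorem 2.** *Let $J=h$ and $\beta=0$, and define*
$$X_L=\frac{3\cdot7\cdots(4L-1)}{(2L+1)^L}\sim\frac{\sqrt{2\pi/e}}{\Gamma(3/4)}\,L^{1/4}\Big(\frac2e\Big)^L.\tag{10}$$
*For odd $L$ and $O=\sigma^z_{(L+1)/2}$, one has $\mathrm{cross}(0)=X_L$. For even $L$ and $O=\sigma^z_{L/2}$, one has $X_L/L\le\mathrm{cross}(0)\le LX_L$.*

Next we turn to the cumulant relations. Reference [5] raised the possibility that they break down beyond fourth order. In the Ising chain they do not.

**Theorem 3.** *Fix $J,h>0$, a real $\beta$ and an order $q$. Let $A_1,\dots,A_q$ be local operators evolved to fixed times. For every partition $\pi$,*
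$$\mathrm{dia}_\pi=\begin{cases}\kappa_{K(\pi)}+O(1/L),&\pi\text{ non-crossing},\\ O(1/L),&\pi\text{ crossing}.\end{cases}\tag{11}$$
*In particular, $k_q^{\rm ETH}=\kappa_q+O(1/L)$.*

The proof is in Appendix D. The sums run over individual eigenstates, with no averaging over energy windows. For a traceless operator at $\beta=0$, the case $q=4$ proves the relation observed in Ref. [5]:
$$\mathrm{OTOC}(t)=2[k_2^{\rm ETH}(t)]^2+k_4^{\rm ETH}(t)+O(1/L).$$

Theorem 3 establishes condition (ii), but it gives only a power-law bound on the crossing diagrams. The last result shows that condition (i) actually fails.

**Theorem 4.** *Let $\beta=0$ and $c(t)=\langle O(t)O\rangle$.*

*(a) Let $A$ be a Hermitian even local operator, not a multiple of the identity, of degree $d$ in the Majorana operators. For large $L$,*
$$C^{-1}L^{-d}\le\mathrm{cross}(0)\le CL^{-2}.$$
*In particular, $\mathrm{cross}(0)=\Theta(L^{-2})$ for $\sigma^x_x$ and for $\sigma^z_x\sigma^z_{x+1}$.*

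*(b) For $A_r=O(t_r)$ and $q\le7$, every crossing diagram is exponentially small in $L$.*

*(c) Let $q=8$, $A_r=O(t_r)$ with $(t_1,\dots,t_8)=(t,0,0,t,t,0,0,t)$, and $\pi=\{1,5\}\{3,7\}\{2\}\{4\}\{6\}\{8\}$. Then*
$$\frac{\dot c(t)^4}{8h^4L^2}-O(L^{-3})\le|\mathrm{dia}_\pi|\le\frac C{L^2}.\tag{12}$$

*(d) For $O$, one has $\langle r\rangle=1-\mathrm{cross}(0)$, whereas*
$$\mathrm{cac}(t,t)-[k_2^{\rm ETH}(t)]^2\ge\frac{\dot c(t)^2}{4(J^2+h^2)L}-\mathrm{cross}(0).\tag{13}$$

The proof is in Appendix E. We have $\dot c(t)=-4h^2t+O(t^3)$ uniformly in $L$, so the lower bounds are nontrivial for all small $t\neq0$. At $J=h=1$, where $c(t)\to e^{-2t^2}$ [17], they are nontrivial for every $t\ne0$.

Part (a) rests on the familiar sparsity of few-fermion operators [18]. It shows that the $D^{-0.3}$ scaling for $\sigma^x$ cannot be asymptotic. A law $L^{-2}$ has apparent exponent $2/(L\ln2)$, which equals $0.29$ at $L=10$.

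Parts (b) and (c) show that the order parameter satisfies condition (i) through seventh order and violates it at eighth order. Two spin operators multiply to an even operator. Eighth order is the first at which a diagram can cross through such products alone.

Part (d) shows that the error in Theorem 3 is optimal. It also shows that $\langle r\rangle$ is an exponentially accurate but atypical test of factorization, because the error at nonzero time is of order $1/L$. The bound (13) comes from energy fluctuations, the mechanism identified for chaotic chains in Ref. [6].

## V. Outlook and Discussions

In the Ising chain the two full ETH conditions have different fates. Factorization and the cumulant relations hold at every order, so they cannot by themselves signal chaos. Exponential suppression holds at fourth order for odd operators, with the rate (6). It fails for even operators, and it fails for the order parameter at eighth order.

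Some questions remain. We have shown that $f_\xi$ exists and is positive at every bulk position, but we have evaluated it only at $\xi=1/2$. Times are fixed as $L\to\infty$, so we do not describe the late-time oscillations seen in Ref. [5]. The proofs use free fermions and do not cover the interacting XXZ chain, also studied there. Theorem 4 suggests checking whether the apparent exponential decay in that model turns into a power law at larger sizes or higher orders.

## Appendix A: Single-particle modes

**Wave numbers.** For $0<k<\pi$, write $h+Je^{\mathrm ik}=\lambda(k)e^{\mathrm i\varphi(k)}$, so that $0<\varphi(k)<k$. Direct substitution shows that
$$v(l)\propto\sin kl,\qquad u(l)\propto\sin(kl-\varphi(k))$$
are singular vectors of $\Lambda$ with singular value $\lambda(k)$ whenever $(L+1)k-\varphi(k)\in\pi\mathbb Z$. For $1\le n\le L-1$, the intermediate value theorem gives a solution of
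$$(L+1)k_n-\varphi(k_n)=\pi n,\qquad \frac{\pi n}{L+1}<k_n<\frac{\pi n}L.$$
These intervals are disjoint, so we have found all modes but one. The remaining mode, which may be an edge mode, is labelled $n=L$.

**Amplitudes.** Every $v_n(l)$, including $n=L$, is proportional to a Chebyshev polynomial $U_{l-1}(y)$ with $y$ real.

- If $|y|\ge\cos(\pi/2L)$, then $|v_n(l)|$ is nondecreasing in $l$. Hence $v_n(l)^2\le1/(L-l+1)$.
- Otherwise $y=\cos k$ with $\sin k\ge1/L$. Then $\sum_{l\le L}\sin^2kl\ge\frac{2L+1}4-\frac1{4\sin k}\ge\frac L4$, so $v_n(l)^2\le4/L$.

The vector $u_n$ is the mirror image of $\pm v_n$, because $\Lambda\Lambda^T$ is the mirror image of the Jacobi matrix $\Lambda^T\Lambda$. Put $g_a=1+|a-2x|$. Every mode operator $\eta=\sum_a\eta(a)\gamma_a$ then satisfies
$$|\eta(a)|\le Cg_aL^{-1/2}.\tag{A1}$$
For $g_a<\sqrt L$ this follows from the bounds above, since $0<\xi<1$. For $g_a\ge\sqrt L$ it is trivial.

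**Action of $O$.** Conjugation by $O$ fixes $\gamma_a$ for $a\le2x-1$ and reverses the sign of the others. On the mode operators it acts by an orthogonal matrix $U\oplus U'$, where
$$U_{nn'}=\sum_l\chi_l\,u_n(l)u_{n'}(l),$$
with $\chi_l=1$ for $l\le x$ and $\chi_l=-1$ otherwise. The matrix $U'$ is defined in the same way with $v$ in place of $u$ and $x-1$ in place of $x$. Let
$$T_0=2\xi-1,\qquad T_r=\frac{2\sin\pi\xi r}{\pi r}\quad(r\ne0),$$
and let $T^{(L)}=(T_{n-n'})_{n,n'\le L}$. The $T_r$ are the Fourier coefficients of the function equal to $1$ on $|\theta|\le\pi\xi$ and to $-1$ on the rest of the circle. Thus $\sum_rT_r^2=1$.

Call a sequence of real orthogonal $\ell\times\ell$ matrices $W_\ell$ *admissible* if $\ell^{-1}\|W_\ell-T^{(\ell)}\|_{\rm HS}^2\to0$. The sizes $\ell$ may run over a subsequence.

**Lemma 1.** *The sequences $U$ and $U'$ are admissible.*

*Proof.* Fix $r$, and let $n/L$ converge to a point of $(0,1)$. Then $L(k_{n+r}-k_n)\to\pi r$ and $\varphi(k_{n+r})-\varphi(k_n)\to0$. The normalization factors are asymptotic to $\sqrt{2/L}$.

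Write each product of sines as a difference of cosines. The term with wave number $k_n+k_{n+r}$ contributes $O(1/L)$. The other term is a Riemann sum, so
$$U_{n,n+r}\to\int_0^\xi\cos(\pi ry)\,dy-\int_\xi^1\cos(\pi ry)\,dy=T_r .$$
Each row of $U$ is a unit vector, and so is the limiting row. Entrywise convergence therefore implies convergence in $\ell^2$. Dominated convergence in $n/L$ finishes the proof. The same argument applies to $U'$. ∎

## Appendix B: Proof of Theorem 1

### 1. Continuity of the rate

Expand an operator in mode monomials as $X=\sum_Sc_S\eta_S$, and put $|X|_1=\sum_S|c_S|$. In the Fock basis, each $\eta_S$ is a permutation matrix with phases. Hence the $i$th rows of any operator $G$ and of $GX$ satisfy
$$\|(GX)_{i\cdot}\|_4\le|X|_1\,\|G_{i\cdot}\|_4.\tag{B1}$$
For $y\ge1$ we have $\sum_Sy^{-|S|}\le e^{2L/y}$, so Cauchy–Schwarz gives
$$|X|_1\le e^{L/y}\Big(\sum_Sy^{|S|}|c_S|^2\Big)^{1/2}.\tag{B2}$$
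The last sum is the same in every orthonormal Majorana basis, because an orthogonal change of basis acts unitarily on the monomials of each degree.

A *Gaussian unitary* $G$ is one that acts on the $\eta$'s by conjugation as a matrix $R\in O(2L)$. The matrix $R$ determines $G$ up to a phase. For $\boldsymbol\mu\in\mathbb R^L$, define
$$\Phi(R,\boldsymbol\mu)=-\frac1L\ln\sum_{i,j}p_i(\boldsymbol\mu)|G_{ij}|^4,\qquad p_i(\boldsymbol\mu)=\prod_n\frac{e^{\mu_ns_n(i)}}{2\cosh\mu_n}.$$
Since $O_{ii}=0$ by parity, the quantity in Eq. (6) for $O$ is $\Phi(U\oplus U',\boldsymbol\mu)$ with $\mu_n=\beta\lambda_n$.

**Lemma 2.** *With $\delta^3=\|R-R'\|_{\rm HS}^2/8L$,*
$$|\Phi(R,\boldsymbol\mu)-\Phi(R',\boldsymbol\mu')|\le6\delta+\frac2L\sum_n|\mu_n-\mu'_n|.$$

*Proof.* The second term follows from $|\partial_{\mu_n}\ln p_i|\le2$.

For the first term we may assume $0<\delta\le1$. Write $G=G'V$. The rotation of $V$ is at Hilbert–Schmidt distance $\|R-R'\|_{\rm HS}$ from the identity. Its normal form consists of planar rotations by angles $\theta_m$ and $\epsilon\in\{0,1\}$ reflections. Thus, for some orthonormal Majorana operators $\zeta_0,\zeta_m,\zeta_m'$, we have $V=V'P^\epsilon$ up to a phase, where
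$$V'=\zeta_0^{\,\epsilon}\prod_m\Big(\cos\frac{\theta_m}2+\zeta_m\zeta'_m\sin\frac{\theta_m}2\Big),\qquad \|R-R'\|_{\rm HS}^2=4\epsilon+8\sum_m\sin^2\frac{\theta_m}2.$$
The factor $P$ is diagonal and does not affect moduli. For $V'$, the sum in (B2) equals
$$y^\epsilon\prod_m\Big(\cos^2\frac{\theta_m}2+y^2\sin^2\frac{\theta_m}2\Big)\le e^{y^2L\delta^3},$$
where we used $\ln y\le y^2/2$. Taking $y=1/\delta$ gives $|V'|_1\le e^{3L\delta/2}$. By (B1),
$$\sum_j|G_{ij}|^4\le e^{6L\delta}\sum_j|G'_{ij}|^4\quad\text{for every }i.$$
Exchanging $G$ and $G'$ gives the reverse bound. ∎

### 2. Existence of the limit

Let $W$ be an orthogonal $\ell\times\ell$ matrix. The Gaussian unitary with rotation $W\oplus W$ conserves particle number, and its matrix elements are the minors $\det W_{I,I'}$. For constant $\mu$ and $z=e^{2\mu}$, its rate is
$$f(W,\mu)=-\frac1\ell\ln\sum_{|I|=|I'|}\frac{z^{|I|}}{(1+z)^\ell}\,(\det W_{I,I'})^4.\tag{B3}$$
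The sum in (B3) is multiplicative under direct sums of matrices.

Fix an admissible sequence $W_\ell$ and a value of $\ell$. Let $W^\oplus$ be the $L\times L$ direct sum of $\lfloor L/\ell\rfloor$ copies of $W_\ell$ and an identity block. Counting the entries inside and outside the blocks gives
$$\limsup_{L\to\infty}\frac{\|W^\oplus-T^{(L)}\|^2_{\rm HS}}L\le\varepsilon_\ell:=\frac{\|W_\ell-T^{(\ell)}\|^2_{\rm HS}}\ell+\sum_r\min\Big(1,\frac{|r|}\ell\Big)T_r^2,$$
and $\varepsilon_\ell\to0$ as $\ell\to\infty$.

For any other admissible sequence $W'_L$, Lemma 2 yields
$$\limsup_{L\to\infty}\,\sup_\mu|f(W'_L,\mu)-f(W_\ell,\mu)|\le C\varepsilon_\ell^{1/3}.$$
So $f(W_\ell,\mu)$ converges uniformly in $\mu$, and its limit $f_\xi(\mu)$ is the same for all admissible sequences. The limit is Lipschitz, by Lemma 2.

Now compare $U\oplus U'$ with $W^\oplus\oplus W^\oplus$, and replace $\beta\lambda_n$ by a constant on each block. Since $|k_n-\pi n/L|\le\pi/L$ for $n<L$, this replacement costs $o(1)$. Lemmas 1 and 2 give
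$$\limsup_{L\to\infty}\Big|-\frac1L\ln\mathrm{cross}(0)-\int_0^\pi\frac{dk}\pi f\big(W_\ell,\beta\lambda(k)\big)\Big|\le C\varepsilon_\ell^{1/3}.$$
Letting $\ell\to\infty$ proves Eq. (6) for $O$.

### 3. Positivity

Take $\ell$ divisible by 4. Let $W_\ell$ be the circulant matrix with eigenvalue $1$ at momenta $|\theta|\le\pi\xi$ and eigenvalue $-1$ at the others. It is real, symmetric and orthogonal. Its entries converge to $T_r$, so it is admissible by the last step in the proof of Lemma 1.

Given $I$, put $\nu_b=\sum_{a\in I}W_{ab}^2$. Complementary minors of an orthogonal matrix have equal modulus. Applying Hadamard's inequality to both, we find that $(\det W_{I,I'})^2$ is at most $\prod_{b\in I'}\nu_b$ and also at most $\prod_{b\notin I'}(1-\nu_b)$. Since $\sum_{I'}(\det W_{I,I'})^2=1$, it follows that
$$\sum_{I'}(\det W_{I,I'})^4\le\prod_b\max(\nu_b,1-\nu_b)^{1/2}.$$

Let $\vartheta=W_{b\pm1,b}^2$. If exactly one of $b\pm1$ belongs to $I$, then $\vartheta\le\nu_b\le1-\vartheta$, and the $b$th factor is at most $1-\vartheta/2$. Under the weights in (B3), this event has probability $1/(2\cosh^2\mu)$. The events for the $\ell/2$ indices $b\equiv1,2\pmod4$ involve disjoint pairs and are independent. Therefore
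$$f(W_\ell,\mu)\ge-\frac12\ln\Big(1-\frac{\vartheta}{4\cosh^2\mu}\Big)\ge\frac\vartheta{8\cosh^2\mu}.$$
As $\vartheta\to T_1^2=4\sin^2(\pi\xi)/\pi^2$, this proves Eq. (7).

### 4. The centre of the chain

For even $\ell$, define the $\ell\times\ell$ matrix
$$Q_{ab}=\frac{(-1)^{a-b}}{\ell\sin[\pi(a-b+\frac12)/\ell]}.$$
We use the identity [9,11]
$$Z_\ell(z):=\sum_{|I|=|I'|}z^{|I|}(\det Q_{I,I'})^4=\prod_{m=1}^{\ell/2}\Big[(1+z)^2-4z\Big(\frac{2m-1}\ell\Big)^2\Big].\tag{B4}$$
For completeness we recall its derivation, which starts from an elementary fact.

(M) If $F$ and $F'$ are unitary, then $|\det(FF'^\dagger)_{I,I'}|$ equals the modulus of the determinant formed by the rows of $F$ in $I$ and the rows of $F'$ outside $I'$. To see this, multiply the latter matrix by $F'^\dagger$ on the right.

Let $\omega_y=e^{\mathrm i\pi y/\ell}$ for $y\in\mathbb Z_{2\ell}$. Let $F$ and $F'$ have entries $\ell^{-1/2}\omega_y^p$, $0\le p<\ell$, with $y=2a$ and $y=2b-1$ respectively. Summing a geometric series shows that $FF'^\dagger$ equals $Q$ up to row and column phases. In particular $Q$ is orthogonal. By (M),
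$$Z_\ell(z)=\ell^{-2\ell}\sum_{Y\subset\mathbb Z_{2\ell},\ |Y|=\ell}z^{\#\{y\in Y\text{ even}\}}\prod_{y<y'\in Y}|\omega_y-\omega_{y'}|^4.$$

The last product is the confluent Vandermonde determinant with rows $(\omega_y^p)_p$ and $(p\,\omega_y^p)_p$, where $y\in Y$ and $p$ now runs over half-integers with $|p|<\ell$. De Bruijn's formula [19] turns the sum over $Y$ into the Pfaffian of the matrix
$$\ell\,(p'-p)\big[(z+1)\,\delta_{p+p',0}+(z-1)\,\delta_{|p+p'|,\ell}\big].$$
This matrix splits into blocks on $\{\pm p,\pm(\ell-p)\}$ with $0<p<\ell/2$. Each block has Pfaffian $\pm\ell^4[(1+z)^2-4z(1-2p/\ell)^2]$. Positivity of $Z_\ell$ fixes the overall sign, which proves (B4).

At $\xi=1/2$, we have $T_r=0$ for even $r$, and
$$T_{2(a-b)+1}=\frac{(-1)^{a-b}}{\pi(a-b+\frac12)}=\lim_{\ell\to\infty}Q_{ab}.$$
Let $W$ be the $2\ell\times2\ell$ matrix whose only nonzero entries are $W_{2a,2b-1}=W_{2b-1,2a}=Q_{ab}$. It is orthogonal, and these matrices form an admissible sequence. Each minor of $W$ factorizes into a minor of $Q$ and a minor of $Q^T$. Using $4z/(1+z)^2=\cosh^{-2}\mu$, we obtain
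$$f(W,\mu)=-\frac1\ell\ln\frac{Z_\ell(z)}{(1+z)^\ell}=-\frac1\ell\sum_{m=1}^{\ell/2}\ln\Big[1-\frac{(2m-1)^2}{\ell^2\cosh^2\mu}\Big].$$
This is a midpoint sum for a monotone integrable function, and it converges to Eq. (8).

### 5. Other odd operators

An even local operator is a polynomial of bounded degree in the $\eta$'s, with polynomially many bounded coefficients. Each of its monomials permutes rows or columns, and changes $p_i$ by at most a bounded factor. Multiplication by such an operator, on either side, therefore increases the norm $(\sum_{ij}p_i|X_{ij}|^4)^{1/4}$ by at most a polynomial in $L$.

Let $A\ne0$ be Hermitian, odd and local. Then $A=OE$ with $E$ even and local. Conversely, $A$ is block off-diagonal with respect to the parity on its support, and both of its blocks are nonzero. Even local operators include all block-diagonal matrices on that support, which we may take to contain $x$. Hence $O$ is a finite sum of terms $E'AE''$ with $E',E''$ even and local.

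The crossing diagrams of $A$ and $O$ thus agree up to polynomial factors. This completes the proof of Theorem 1. ∎

## Appendix C: Proof of Theorem 2

Set $\tilde\gamma_a=\gamma_a$ for odd $a$ and $\tilde\gamma_a=\mathrm i\gamma_a$ for even $a$. At $J=h$,
$$[H,\tilde\gamma_a]=2J(\tilde\gamma_{a-1}+\tilde\gamma_{a+1}),\qquad\tilde\gamma_0=\tilde\gamma_{2L+1}=0.$$
For $1\le y,a\le2L$, define
$$\psi_{ya}=\sqrt{\frac2{2L+1}}\,\sin\frac{\pi ya}{2L+1},\qquad d_y=\frac1{\sqrt2}\sum_a\psi_{ya}\tilde\gamma_a.$$
The $d_y$ are eigenoperators of $[H,\cdot\,]$, and $d_{2L+1-y}=d_y^\dagger$. The $d_y$ with odd $y$ form a complete set of annihilation operators, and so do those with even $y$. Both sets generate the Fock eigenbasis, with different labels.

Because $\psi_{y,2L+1-a}=(-1)^{y+1}\psi_{ya}$, the matrices
$$F=\sqrt2\,(\psi_{ya})_{y\text{ odd},\,a\le L},\qquad F'=\sqrt2\,(\psi_{ya})_{y\text{ even},\,a\le L}$$
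are orthogonal. Conjugation by $G=\gamma_1\cdots\gamma_L$ gives opposite signs to the two halves of the Majorana chain. By the same symmetry,
$$Gd_yG^\dagger=\pm\sum_{y'\text{ even}}(FF'^T)_{yy'}\,d_{y'}\qquad(y\text{ odd}).$$
So $G$ maps the vacuum of the first set to that of the second, and its nonzero matrix elements are, up to phases, the minors of $FF'^T$. By (M),
$$\frac1D\sum_{i,j}|G_{ij}|^4=2^L\sum_{|Y|=L}\big[\det(\psi_{ya})_{y\in Y,\,a\le L}\big]^4.$$

The sum over $Y$ is the inverse participation ratio of the half-filled open XX ground state on $2L$ sites. By Ref. [10], Eq. (C30) with Rényi index 2, it equals
$$\Big(\frac2{2L+1}\Big)^L\frac{\Gamma(L+3/4)}{\Gamma(3/4)}.$$
Hence $D^{-1}\sum_{ij}|G_{ij}|^4=X_L$, and Stirling's formula gives the asymptotics in Eq. (10).

For odd $L$, we have $\sigma^z_{(L+1)/2}\propto G$, which proves the first claim.

For even $L$, we have $\sigma^z_{L/2}\propto G\gamma_L$. Right multiplication of a row by $\gamma_L$ has norm 1 on $\ell^2$ and norm at most $|\gamma_L|_1\le\sqrt L$ on $\ell^\infty$. By Riesz–Thorin interpolation, its norm on $\ell^4$ is at most $L^{1/4}$. Since $\gamma_L^2=1$, the bound applies in both directions. ∎

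## Appendix D: Proof of Theorem 3

### 1. Matrix elements of quasi-local operators

For $E=\sum_Sc_S\gamma_S$, expanded in real-space monomials, and for $w\ge1$, define
$$N_w(E)=\sum_S|c_S|\prod_{a\in S}(wg_a).$$
This norm is submultiplicative, dominates the operator norm, and is invariant under conjugation by $O$. Let $\mathcal E$ be the algebra of sequences of even operators for which every $N_w$ is bounded in $L$.

The commutator $[H,\gamma_a]$ involves only $\gamma_{a\pm1}$, and $g_{a\pm1}\le2g_a$. Hence, for complex $t$,
$$N_w(\gamma_a(t))\le e^{4(J+h)|t|}\,wg_a,$$
and $\mathcal E$ is closed under complex-time evolution.

Since $OHO=H+2h\sigma^x_x$, the operator $Y(t)=O\,O(t)$ satisfies $\dot Y=2\mathrm ih\,Y\sigma^x_x(t)$ with $Y(0)=1$. Gronwall's inequality gives $Y(t)\in\mathcal E$. It follows that
$$\mathcal A=\mathcal E+O\mathcal E$$
is an algebra that contains all local operators and is closed under complex-time evolution.

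**Lemma 3.** *Every $A\in\mathcal A$ satisfies*
$$\sum_ip_i|A_{ii}-\langle A\rangle|^2\le\frac CL,\qquad\sum_ip_i\max_{j\ne i}|A_{ij}|\le\frac CL.\tag{D1}$$
*If $A\in\mathcal E$, then moreover $\max_{i\ne j}|A_{ij}|\le C/L$.*

*Proof.* Let $E\in\mathcal E$, and let $\eta\ne\eta'$ be mode operators. Let $E^{\eta\eta'}$ be the sum of the terms in the mode expansion of $E$ that contain both. Then $E^{\eta\eta'}=\pm\eta\eta'\,\partial_{\eta'}\partial_\eta E$, where $\partial_\eta$ is the antiderivation with $\partial_\eta\gamma_a=\eta(a)$. By (A1) and $|S|^2\le4^{|S|}$,
$$\|E^{\eta\eta'}\|\le\sum_S|c_S|\sum_{a\ne b\in S}|\eta(a)\eta'(b)|\le\frac CL\,N_4(E).$$

If $i\ne j$ and $E_{ij}\ne0$, then $i$ and $j$ differ in at least two modes $n$ and $n'$. A contributing monomial contains exactly one Majorana operator of each of these modes. So $E_{ij}$ is a sum of four elements $(E^{\eta\eta'})_{ij}$, and $|E_{ij}|\le C/L$.

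Flipping $s_n$ changes $E_{ii}$ by at most $2\|E^{\eta_{2n-1}\eta_{2n}}\|\le C/L$. The $s_n$ are independent, so the Efron–Stein inequality bounds the variance of $E_{ii}$ by $L\,(C/L)^2$.

For $A=OE$ the diagonal vanishes. By (B1), (B2) and Jensen's inequality,
$$\sum_ip_i\max_j|A_{ij}|\le e^{L/y}N_{\sqrt y}(E)\,\mathrm{cross}(0)^{1/4},$$
where $\mathrm{cross}(0)$ refers to $O$. By Theorem 1, the right side is exponentially small if $y$ is a sufficiently large constant. ∎

### 2. Two bounds on diagrams

Let $M_\pi$ be the sum (2) in which indices within a block of $\pi$ are equal but different blocks are unconstrained. Then
$$M_\pi=\sum_{\tau\ge\pi}\mathrm{dia}_\tau,\qquad M_\pi=\sum_ip_i\Psi_\pi(i),\tag{D2}$$
where $\Psi_\pi(i)$ is the unweighted sum with the *root* index $i_1=i$ fixed. We regard $q+1$ as an extra position in the block of $1$.

**Lemma 4.** *For arbitrary matrices, $|\Psi_\pi(i)|\le\prod_r\|A_r\|$. Suppose in addition that a position $s\ge3$ lies in the block of $1$, and that $2,\dots,s-1$ lie in distinct blocks, each containing a position in $\{s+1,\dots,q\}$. Then*
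$$|\Psi_\pi(i)|\le\max_j|(A_1)_{ij}|\prod_{r\ge2}\|A_r\|.\tag{D3}$$

*Proof.* The first bound is a special case of Ref. [13]. The following representation gives both.

Start with the row vector $\langle i|$ and apply $A_1,A_2,\dots$ in order. At the first position of each non-singleton block, copy the current index into a new tensor factor. At an intermediate position of the block, project onto equality with that copy. At its last position, apply the adjoint of the copying map. The final overlap with $\langle i|$ is $\Psi_\pi(i)$. Every operation other than the $A_r$ is a contraction, which gives the first bound.

Under the additional hypothesis, the copies of $i_2,\dots,i_{s-1}$ are all still present after position $s$. Different values of these indices give orthogonal vectors, so the squared norm at that stage is
$$\sum_{i_2,\dots,i_{s-1}}|(A_1)_{ii_2}|^2|(A_2)_{i_2i_3}|^2\cdots|(A_{s-1})_{i_{s-1}i}|^2.$$
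Bound the first factor by its maximum. Then sum over $i_2,i_3,\dots$ in turn, using $\sum_j|A_{jm}|^2\le\|A\|^2$. ∎

We can also move the root. The identity $p_iA_{ij}=A(\mathrm i\beta)_{ij}\,p_j$ moves it forward by one position and replaces $A_1$ by $A_1(\mathrm i\beta)\in\mathcal A$. This holds term by term, so it remains valid when functions of single indices are inserted.

### 3. Reduction to thermal moments

For any $\pi$, define a partition $K(\pi)$ of the operator labels by joining $e<f$ when $\{e+1,\dots,f\}$ is a union of blocks of $\pi$. For non-crossing $\pi$ this is the Kreweras complement. In general $K(\pi)=K(\hat\pi)$, where $\hat\pi$ is the finest non-crossing partition with $\hat\pi\ge\pi$.

Let $m_\pi$ be the product, over the blocks of $K(\pi)$, of the corresponding ordered thermal moments. Norms of functions of $i$ below are taken with respect to $p$. We claim that, for $A_r\in\mathcal A$,
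$$\|\Psi_\pi-m_\pi\|_2\le CL^{-1/2},\qquad|M_\pi-m_\pi|\le C/L.\tag{D4}$$

We prove the first estimate by induction on $q$ and then on the number of blocks. For $q=0$, both quantities equal 1. Otherwise choose $r<s$ in $\{1,\dots,q+1\}$, in the same block, with $s-r$ minimal. There are three cases.

*Case 1: a position $e$ strictly between $r$ and $s$ is a singleton.* Summing over $i_e$ replaces $A_{e-1}$ and $A_e$ by their product. This lowers $q$ and changes neither $\Psi_\pi$ nor $m_\pi$.

*Case 2: $s=r+1$.* Only the diagonal of $A_r$ enters. Write it as $\langle A_r\rangle+\delta(i_r)$, where $\|\delta\|_2\le CL^{-1/2}$ by Lemma 3. The constant term gives $\langle A_r\rangle$ times a diagram of lower order. Since $\{r\}$ is a block of $K(\pi)$, the quantity $m_\pi$ reduces in the same way.

Pair the remainder with a test function $\phi(i_1)$ to obtain a bilinear form $\mathcal B(\phi,\delta)$. Lemma 4 gives $|\mathcal B|\le C\|\phi\|_1\|\delta\|_\infty$. Moving the root to $r$ and absorbing $\phi$ into an adjacent matrix gives $|\mathcal B|\le C\|\phi\|_\infty\|\delta\|_1$. By interpolation, $|\mathcal B|\le C\|\phi\|_2\|\delta\|_2$. The remainder therefore has $L^2$ norm $O(L^{-1/2})$.

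*Case 3: neither of the above.* By minimality, the positions between $r$ and $s$ lie in distinct blocks, and each of these blocks has an element outside $[r,s]$. In particular, the blocks of $r$ and $r+1$ cross.

Split $A_r$ into its diagonal and off-diagonal parts. The diagonal part gives exactly the diagram with these two blocks merged. That diagram has fewer blocks and the same $\hat\pi$, hence the same $m_\pi$.

The off-diagonal part gives a remainder with $L^\infty$ norm at most $C$. To bound its $L^1$ norm, pair it with a bounded test function, move the root to $r$, and apply (D3) and (D1). The result is at most $C/L$. Its $L^2$ norm is therefore $O(L^{-1/2})$.

This proves the first estimate in (D4). For the second, repeat the induction for the average $M_\pi$. Case 1 is exact, and the error in Case 3 is $O(1/L)$. In Case 2, move the root to $r$. The error becomes $\sum_jp_j\delta(j)\Psi'(j)$, where $\Psi'$ is another rooted diagram with entries in $\mathcal A$. The function $\delta$ has mean zero, and $\Psi'$ is within $O(L^{-1/2})$ of a constant in $L^2$ by the first estimate. Cauchy–Schwarz bounds the error by $C/L$.

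Finally, $K$ is an order-reversing bijection of $NC(q)$ [15]. Applying Eq. (1) to each block of $K(\hat\pi)$ gives
$$m_\pi=\sum_{\tau\in NC(q),\ \tau\ge\pi}\kappa_{K(\tau)}.$$
Compare this with the first identity in (D2), using (D4). Möbius inversion on the lattice of all partitions yields Eq. (11). ∎

## Appendix E: Proof of Theorem 4

Throughout this appendix $\beta=0$.

**(a)** By Lemma 3, $|A_{ij}|^2\le C/L^2$ for $i\ne j$. Since $\sum_j|A_{ij}|^2\le\|A\|^2$, the upper bound follows. Lemma 3 also gives
$$\frac1D\sum_{i\ne j}|A_{ij}|^2=\langle A^2\rangle-\langle A\rangle^2-O(1/L),$$
and the variance on the right is a positive constant. The operator $A$ flips at most $d$ modes, so each row has at most $CL^d$ nonzero entries. Cauchy–Schwarz gives the lower bound.

**(b)** Each factor $O(t_r)$ reverses parity. Hence $M_\pi=0$ unless $q$ is even and every block consists of positions of a single parity.

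For $q\le6$ there are at most three positions of each parity. A crossing must therefore involve one odd block and one even block, and it persists in every coarsening $\tau\ge\pi$ with $M_\tau\ne0$. One of the two arcs between the relevant odd positions contains a single position. So, cyclically, there is an $r$ such that $r$ and $r+2$ share a block and $r+1$ is not a singleton.

Move the root to $r$ and apply (D3):
$$|M_\tau|\le\frac1D\sum_i\max_j|O_{ij}|\le\mathrm{cross}(0)^{1/4}.$$
By Möbius inversion, $\mathrm{dia}_\pi$ is a finite linear combination of such $M_\tau$. Theorem 1 then gives the claim.

**(c)** Put $B=O(t)O\in\mathcal E$, and write $i_1=i_5=i$ and $i_3=i_7=j\ne i$. By parity, the four even-position indices automatically differ from $i$ and $j$. If they are not required to differ from one another, their sum is
$$B_{ij}(B^\dagger)_{ji}B_{ij}(B^\dagger)_{ji}=|B_{ij}|^4.$$

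We remove coincidences among these four indices by inclusion–exclusion. Define
$$\Xi_{ij}=\sum_m|O_{im}|^2|O_{mj}|^2,\qquad b_i=\max_m|O_{im}|^2.$$
An isolated index contributes a factor of modulus $|B_{ij}|$. A group of $n\ge2$ coinciding indices contributes at most $\Xi_{ij}^{n/2}$. Since $\Xi_{ij}\le b_i$, each correction term is at most $b_i(\Xi_{ij}+|B_{ij}|^2)$. Moreover $\sum_j\Xi_{ij}=\sum_j|B_{ij}|^2=1$ and $D^{-1}\sum_ib_i\le\mathrm{cross}(0)^{1/2}$. Thus
$$\mathrm{dia}_\pi=\frac1D\sum_{i\ne j}|B_{ij}|^4+O\big(\mathrm{cross}(0)^{1/2}\big),$$
and the error is exponentially small by Theorem 1. The upper bound in Eq. (12) follows from Lemma 3.

For the lower bound, write $B=e^{\mathrm iHt}e^{-\mathrm i(H+2h\sigma^x_x)t}$. Differentiating its trace gives
$$\dot c(t)=-2\mathrm ih\,\langle\sigma^x_xB\rangle=-2\mathrm ih\,\big\langle\sigma^x_x\,(B-c(t))\big\rangle.$$
The operator $\sigma^x_x$ has $\langle(\sigma^x_x)^2\rangle=1$, and it connects only states that coincide or differ in exactly two modes. By Lemma 3, the diagonal of $B-c(t)$ has mean square $O(1/L)$. Cauchy–Schwarz therefore gives
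$$\frac1D\sum_{i,j\text{ differing in two modes}}|B_{ij}|^2\ge\frac{\dot c(t)^2}{4h^2}-O(1/L).$$
There are at most $DL^2/2$ such ordered pairs. A second application of Cauchy–Schwarz proves Eq. (12).

**(d)** We have $k_2^{\rm ETH}(t)=c(t)$, which is real, and $B_{jj}=\sum_m|O_{jm}|^2e^{\mathrm i\omega_{jm}t}$. Adding and subtracting the terms with $i=m$ in Eq. (4) gives
$$\mathrm{cac}(t,t)-c(t)^2=\frac1D\sum_j|B_{jj}-c(t)|^2-\mathrm{cross}(0).$$
At $t=0$ we have $B=1$, so $\langle r\rangle=1-\mathrm{cross}(0)$.

For general $t$, symmetrizing in $j$ and $m$ gives
$$\operatorname{Im}\frac1D\sum_jE_jB_{jj}=\frac1{2D}\sum_{j,m}|O_{jm}|^2\,\omega_{jm}\sin(\omega_{jm}t)=-\frac{\dot c(t)}2.$$
Since $\langle H\rangle=0$ and $\langle H^2\rangle\le(J^2+h^2)L$, Cauchy–Schwarz yields Eq. (13). ∎
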